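\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand\e{\varepsilon}
\newcommand\cC{\mathscr C}
\newcommand\cE{\mathscr E}
\newcommand\cP{\mathscr P}
\newcommand\cU{\mathscr U}
\newcommand\cV{\mathscr V}
\newcommand\cW{\mathscr W}

\let\le\leqslant
\let\ge\geqslant

\begin{document}

\title[The Product Theorem Fails for Paracompact Products]
{The Product Theorem for Covering Dimension\\ Fails for Paracompact Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two first-countable Lindel\"of spaces of covering dimension zero whose product is paracompact and has covering
dimension one are constructed in ZFC. Their free Abelian topological groups are Lindel\"of and have covering
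dimension zero, while the product of these groups is paracompact and has positive covering dimension. Under CH,
one is shown to be the largest possible dimension of a paracompact product of two zero-dimensional
first-countable Lindel\"of spaces.
\end{abstract}

\maketitle

The subject of this paper is the inequality
\begin{equation}
\dim (X\times Y)\le \dim X+\dim Y
\tag{$*$}
\end{equation}
for nonempty Tychonoff spaces and for topological groups. Here $\dim X\le n$ means that every finite open cover
of $X$ has a finite open refinement such that no point belongs to more than $n+1$ of its elements. All spaces
whose dimension we compute are normal, so that cozero covers would give the same values (see~\cite{Ch}). We call
a space \emph{zero-dimensional} if it has a base of clopen sets; for a Lindel\"of space $X$, this is equivalent
to $\dim X=0$.

In 1953 Morita \cite{Morita} proved $(*)$ for strongly paracompact (in particular, Lindel\"of) products and for
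paracompact products with a locally compact factor. The inequality also holds for paracompact products with a
metrizable factor \cite{Kodama} and for all rectangular products \cite{Pasynkov}. On the other hand, Wage
\cite{Wage} (under CH) and Przymusi\'nski \cite{Prz2} (in ZFC) showed that the normality of $X\times Y$ does not
suffice. Building on the latter example, Sipacheva \cite{Sip1,Sip2} refuted $(*)$ for Lindel\"of topological
groups and thus answered a question of Shakhmatov. Between these positive and negative results lies the problem
of whether $(*)$ holds whenever $X\times Y$ is paracompact. To our knowledge, no counterexample has been known,
even under additional set-theoretic assumptions. By the theorems just quoted, such a product can neither be
separable nor have a metrizable factor.

We solve this problem in ZFC, both for spaces and for groups. We construct first-countable Lindel\"of spaces
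$X_1$ and $X_2$ such that $\dim X_1=\dim X_2=0$, the product $X_1\times X_2$ is paracompact, and
$\dim(X_1\times X_2)=1$ (Theorem~\ref{th1}). From them we obtain Lindel\"of Abelian groups $G$ and $H$ such that
$G\times H$ is paracompact and $\dim(G\times H)>\dim G+\dim H=0$ (Theorem~\ref{th2}), and a zero-dimensional
Lindel\"of space whose free and free Abelian topological groups are paracompact and have positive dimension
(Theorem~\ref{th3}). Finally, we show that, for first-countable Lindel\"of factors, the value $1$ cannot be
raised in ZFC (Theorem~\ref{th4}).

\smallskip

The spaces $X_1$ and $X_2$ lie in one compact space, and their intersection $Z$, which is closed in the product,
has positive dimension. Thus, $Z$ must be a zero-dimensional paracompact space with $\dim Z>0$, as in Roy's
example \cite{Roy}. Our $Z$ is modeled on Kulesza's space of sequences \cite{Kul1}, in which a nonisolated term
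is recorded in the next term (see also \cite{Levin} and the related examples in \cite{Kul2,Mrowka}). In place of
$\omega_1$ we use a locally compact space built by van Douwen's technique \cite{vD}. To make the factors
Lindel\"of, we add points from Bernstein-type sets, as Michael \cite{Michael} and Przymusi\'nski
\cite{Prz1,Prz2} did; products of Michael-type lines with complete metric spaces were studied in \cite{BP}. The
main difficulty is to keep the product paracompact. We do this by placing it in a paracompact \v Cech-complete
space $P$ so that each of its neighborhoods in $P$ contains an $F_\sigma$-set containing it. General facts used
without reference can be found in \cite{Eng,Ch,AT}.

Let $C=\{0,1\}^\omega$. By a \emph{Cantor set} we mean a subspace of $C$ homeomorphic to $C$. A set is
\emph{dense in} an open set $V\subset C$ if its closure in $C$ contains $V$, and \emph{meager} means meager
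in~$C$.

A \emph{task} is a sequence $(h_i,k_i,\e_i)_{i\in\omega}$, where $h_i$ is a continuous injection of a clopen
(possibly empty) set $D_i\subset C$ into $C$, $k_i\in\omega$, and $\e_i\in\{1,2\}$, such that
$$
h_i(d)\ne h_j(d)\quad\text{whenever } d\in D_i\cap D_j,\ k_i=k_j, \text{ and } \e_i\ne\e_j.
$$

\begin{lemma}
\label{l1}
There exist subsets $S$, $R$, and $B_k^\e$, where $k\in\omega$ and $\e\in\{1,2\}$, of $C$ with the following
properties:
\begin{enumerate}
\item[(a)]
for each $k$, the sets $S$, $R$, $B_k^1$, and $B_k^2$ are pairwise disjoint;
\item[(b)]
each of the sets $S$ and $R$ meets every Cantor set in $2^\omega$ points;
\item[(c)]
for every task, there is a $d\in C$ such that $h_i(d)\in B_{k_i}^{\e_i}$ for all $i$ with $d\in D_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Enumerate the tasks and the Cantor sets by the ordinals $\alpha<2^\omega$. At each step of the recursion we use
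countably many points of $C$, so that fewer than $2^\omega$ points have been used before step $\alpha$. Since
the maps $h_i$ in the $\alpha$th task are injective, there is a $d\in C$ such that none of the points $h_i(d)$
with $d\in D_i$ has been used. Put each such $h_i(d)$ in $B_{k_i}^{\e_i}$. Then take two more unused points of
the $\alpha$th Cantor set and put one in $S$ and the other in $R$. Property (c) holds by construction, and (a)
follows from the definition of a task. Property (b) holds because every Cantor set contains $2^\omega$ pairwise
disjoint Cantor sets.
\end{proof}

\begin{lemma}
\label{l2}
There exist a set $\Gamma\subset R$, an injection $m\colon\Gamma\to S$, and, for each $g\in\Gamma$, a sequence
$(s_j(g))_{j\in\omega}$ in $S$ converging to $g$, with the following property. If $S_0,S_1\subset S$ are dense
in the same nonempty open set $V\subset C$ and $D$ is a Cantor set, then, for some $g\in\Gamma$, we have
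$m(g)\in D$, $s_{2j}(g)\in S_0$, and $s_{2j+1}(g)\in S_1$ for all $j$.
\end{lemma}

\begin{proof}
It suffices to consider countable sets $S_0$ and $S_1$, and then there are $2^\omega$ quadruples
$(S_0,S_1,V,D)$. Enumerate them in type $2^\omega$. For each of them in turn, use (b) to choose points
$g\in R\cap V$ and $m(g)\in S\cap D$ not chosen before, and take a sequence converging to $g$ whose terms lie
alternately in $S_0$ and in~$S_1$.
\end{proof}

We fix the objects given by these two lemmas. Let $\Lambda=S\cup\Gamma$. For $j\in\omega$, put
$$
N_j(s)=\{s\}\quad (s\in S),\qquad N_j(g)=\{g\}\cup\{s_i(g):i\ge j\}\quad (g\in\Gamma),
$$
and give $\Lambda$ the topology in which the sets $N_j(a)$ form a base at $a$. These sets are compact and open,
$\Gamma$ is closed and discrete in $\Lambda$, and the inclusion $\Lambda\to C$ is continuous.

Let $\Lambda\cup\{\infty\}$ be the one-point compactification of $\Lambda$, and let $L$ be the closed subspace of
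$(\Lambda\cup\{\infty\})\times C$ consisting of the points $(a,a)$, $a\in\Lambda$, and $(\infty,c)$, $c\in C$. We
identify $(a,a)$ with $a$ and write $c^*$ for $(\infty,c)$ and $B^*$ for $\{c^*:c\in B\}$. Then
$L=\Lambda\cup C^*$ is a zero-dimensional compact space containing $\Lambda$ as an open subspace. The fibers of
the projection $\pi\colon L\to C$ have at most two points, whence $L$ is first-countable. If $c\notin\Lambda$,
then $\pi^{-1}(c)=\{c^*\}$, and so the preimages of the clopen neighborhoods of $c$ form a base at~$c^*$.

We say that a sequence $x=(x_k)\in L^\omega$ is \emph{admissible} if at most one of its terms belongs to $\Gamma$
and $x_k\in\Gamma$ implies $x_{k+1}=m(x_k)$. Our spaces are
$$
X_\e=\{x\in L^\omega: x\text{ is admissible and }x_k\in\Lambda\cup(B_k^\e)^*\text{ for all }k\},\qquad \e=1,2.
$$
By (a) and the description of the topology of $L$, they have the following properties:
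\begin{enumerate}
\item
$X_\e$ is first-countable and zero-dimensional;
\item
the map $\pi^\omega\colon X_\e\to C^\omega$ is a continuous injection, and $X_\e$ has a base consisting of
preimages of closed sets under this map;
\item
$Z=X_1\cap X_2$ is the set of all admissible sequences in $\Lambda^\omega$.
\end{enumerate}

Now we define the space $P$. For $a\in\Lambda$, let $\hat a=(a,a)\in L^2$, and let
$\hat\Gamma=\{\hat g:g\in\Gamma\}$. Put
$$
E_0=\{(a,b)\in L^2:\pi(a)\ne\pi(b)\},\qquad E=E_0\cup\{\hat a:a\in\Lambda\}=E_0\cup\Lambda^2.
$$
Both sets are open in $L^2$. The points $\hat s$, $s\in S$, are isolated, and $\hat\Gamma$ is closed and discrete
in $E$. Since $E_0$ is the preimage of an open subset of $C^2$, it has a countable partition $\cE$ into compact
open sets. Let $P$ be the subspace of $E^\omega$ consisting of all sequences $e=(e_k)$ such that at most one term
of $e$ belongs to $\hat\Gamma$ and $e_k=\hat g\in\hat\Gamma$ implies $e_{k+1}=\widehat{m(g)}$. We identify
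$(L^2)^\omega$ with $L^\omega\times L^\omega$. If $x\in X_1$, $y\in X_2$, and $\pi(x_k)=\pi(y_k)$, then
$x_k=y_k\in\Lambda$ by (a). Therefore,
$$
X_1\times X_2\subset P.
$$

\begin{lemma}
\label{l3}
The space $P$ is \v Cech-complete and paracompact, and $\dim P\le1$.
\end{lemma}

\begin{proof}
For $k\ne l$, the set of $e\in E^\omega$ with $e_k,e_l\in\hat\Gamma$ is closed. For each $k$, the implication in
the definition of $P$ holds precisely on the open set
$$
\{e:e_k\notin\hat\Gamma\}\cup\bigcup_{g\in\Gamma}\{e:e_k\in N_0(g)^2,\ e_{k+1}=\widehat{m(g)}\}.
$$
Thus, $P$ is a $G_\delta$-set in $E^\omega$ and hence in the compact space $(L^2)^\omega$.

Let us prove paracompactness. A \emph{$k$-block} is a product $V=V_0\times\dots\times V_k$ in which each $V_i$
is of one of the following three kinds: an element of $\cE$; a singleton $\{\hat s\}$ with $s\in S$; a set
$N_j(g)^2$ with $g\in\Gamma$ and $j\in\omega$. In the last case, we require that $i<k$ and
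$V_{i+1}=\{\widehat{m(g)}\}$. The set $[V]=\{e\in P:(e_0,\dots,e_k)\in V\}$ is open in $P$, and every $e\in P$
with $e_k\notin\hat\Gamma$ belongs to $[V]$ for some $k$-block $V$.

A given $k$-block $V$ meets only countably many $k$-blocks $V'$. Indeed, downward induction on $i$ shows that
there are only countably many possibilities for $V'_i$: the family $\cE$ is countable, $V_i$ contains at most
countably many points $\hat s$, and if $V_i'=N_j(g)^2$, then $g$ is determined by $V'_{i+1}$, because $m$ is
injective. Call two $k$-blocks equivalent if they are joined by a finite chain of $k$-blocks in which consecutive
members meet. The equivalence classes are countable, and their unions are pairwise disjoint open sets. Hence the
family of $k$-blocks is the union of families $\cV_{k,n}$, $n\in\omega$, each containing at most one member of
each class. Every $e\in P$ with $e_k\notin\hat\Gamma$ has a neighborhood meeting $[V]$ for at most one
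$V\in\cV_{k,n}$. All other points of $P$ belong, for every $j$, to the open set
$$
O_{k,j}=\bigcup_{g\in\Gamma}\{e\in P:e_k\in N_j(g)^2,\ e_{k+1}=\widehat{m(g)}\}.
$$
It follows that the open families
$$
\cW_{k,n,j}=\{[V]\setminus\overline{O_{k,j}}:V\in\cV_{k,n}\},\qquad k,n,j\in\omega,
$$
are discrete in $P$.

Note that if $e\in P$ and $e_k,e_{k+1}\notin\hat\Gamma$, then $e\notin\overline{O_{k,j}}$ for some $j$. Indeed,
if $e_{k+1}=\widehat{m(g)}$ for some $g$, then we choose $j$ so that $e_k\notin N_j(g)^2$, and the conditions
$e'_k\notin N_j(g)^2$ and $e'_{k+1}=e_{k+1}$ on $e'$ define a neighborhood of $e$ disjoint from $O_{k,j}$.
Otherwise, $e_{k+1}$ lies in the open set $E_0\cup\{\hat s:s\in S\setminus m(\Gamma)\}$, and any $j$ will do.

Let $\cU$ be an open cover of $P$, and let $e\in P$. If $e_i\in E_0$, let $K_i$ be the element of $\cE$
containing $e_i$; otherwise, let $K_i=\{e_i\}$. The compact set $\prod_iK_i$ is contained in $P$ and hence in the
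union $U$ of finitely many elements of $\cU$. By Wallace's theorem \cite[3.2.10]{Eng}, $U$ contains the trace on
$P$ of a basic open subset of $E^\omega$ containing $\prod_iK_i$. Therefore, for all sufficiently large $k$, we
have $e_k,e_{k+1}\notin\hat\Gamma$ and $e\in[V]\subset U$ for some $k$-block $V$. Thus, $P$ is covered by those
members of the families $\cW_{k,n,j}$ which are contained in finite unions of elements of $\cU$. Intersecting
each of them with the corresponding elements of $\cU$, we obtain a $\sigma$-discrete open refinement of $\cU$.
So $P$ is paracompact.

It remains to estimate the dimension. The space $E'=E\setminus\hat\Gamma$ is a topological sum of compact subsets
of $L^2$. Hence $(E')^\omega$ embeds as a closed subspace in the product of $(L^2)^\omega$ and a countable power
of a discrete space, and $\dim(E')^\omega=0$. Each of the closed sets $\{e\in P:e_k\in\hat\Gamma\}$ is a
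topological sum of copies of $(E')^\omega$. By the countable sum theorem, their union $\Phi$ has $\dim\Phi=0$.
Moreover, $P\setminus\Phi=(E')^\omega$. Given a finite open cover $\{U_i\}$ of $P$, we partition $\Phi$ into
relatively clopen sets $\Phi_i\subset U_i$. These are pairwise separated $F_\sigma$-sets in the normal space $P$,
and so they have pairwise disjoint open neighborhoods $U_i'\subset U_i$. The closed set
$P\setminus\bigcup_iU_i'$ lies in $(E')^\omega$, so that it too is covered by pairwise disjoint open sets
$U_i''\subset U_i$. No point belongs to more than two of the sets $U_i'$ and $U_i''$.
\end{proof}

To pass to groups, we shall need powers of $X_1$ and $X_2$. Let $n_1,n_2\le\omega$ be not both zero. We put
$\Pi=X_1^{n_1}\times X_2^{n_2}$ and
$$
Q=\bigl\{\bigl((x^n)_{n<n_1},(y^l)_{l<n_2}\bigr)\in(L^\omega)^{n_1}\times(L^\omega)^{n_2}:
(x^n,y^l)\in P\text{ for all }n,l\bigr\}.
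$$
Then $\Pi\subset Q$, and $Q$ is a $G_\delta$-set in $L^I$, where $I$ is the countable set of triples $(\e,n,k)$
with $\e\in\{1,2\}$, $n<n_\e$, and $k\in\omega$. If $n_1=0$ or $n_2=0$, then $Q=L^I$ is compact. Otherwise, $Q$
is homeomorphic to a closed subspace of $P^{n_1\times n_2}$. By Frol\'\i k's theorem, countable products of
paracompact \v Cech-complete spaces are paracompact (see \cite[5.5.9]{Eng}). Thus, $Q$ is paracompact in all
cases.

\begin{lemma}
\label{l4}
For every open set $U\subset Q$ containing $\Pi$, there is an $F_\sigma$-subset $H$ of $Q$ such that
$\Pi\subset H\subset U$.
\end{lemma}

\begin{proof}
Call a set $M\subset Q$ \emph{small} if $M\cap\Pi$ is contained in an $F_\sigma$-subset of $Q$ lying in $U$.
Subsets of small sets, countable unions of small sets, and locally finite unions of closed small sets are small.
Let $F$ be the complement in $Q$ of the union of all open small sets. Since $Q$ is paracompact, every closed set
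disjoint from $F$ is small, and hence so is every $F_\sigma$-set disjoint from $F$. It suffices to show that
$F=\varnothing$. Suppose that this is not so. Clopen subsets of $Q$ contained in $U$ are small, so that
$F\cap\Pi=\varnothing$; we shall obtain a contradiction by finding a point in $F\cap\Pi$.

The set $Q\setminus\Pi$ is the union of the following sets, which we call \emph{forbidden}:
\begin{align*}
&\{p\in Q:p_{(\e,n,k)}=c^*\}, &&c\in C\setminus B_k^\e;\\
&\{p\in Q:p_{(\e,n,k)}=g,\ p_{(\e,n,k+1)}\ne m(g)\}, &&g\in\Gamma;\\
&\{p\in Q:p_{(\e,n,k)}=g,\ p_{(\e,n,l)}=g'\}, &&g,g'\in\Gamma,\ k\ne l.
\end{align*}
These are closed $G_\delta$-sets, because $L$ is first-countable and $m(g)$ is isolated in $L$. \emph{No
forbidden set $M$ contains a nonempty open subset of $F$.} Indeed, let $W$ be clopen in $Q$, and let
$W\cap F\subset M$. Then $W\setminus M$ is an $F_\sigma$-set disjoint from $F$, and $W\cap M$ is disjoint from
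$\Pi$. Hence $W$ is small, and $W\cap F=\varnothing$.

We say that a coordinate $i\in I$ is \emph{free} on a nonempty open subset $W$ of $F$ if the function
$p\mapsto p_i$ is not constant on any nonempty open subset of $W$. In this case, $p_i\in C^*$ for all $p\in W$.
Indeed, a value in $S$ would be taken on an open set; since there are no such values, a value $g\in\Gamma$ would
be taken on the open set $\{p\in W:p_i\in N_0(g)\}$. Consequently, the function $p\mapsto\pi(p_i)$ is not
constant on any nonempty open subset of $W$ either.

Let $I=\{i_r:r\in\omega\}$, and let $Q=\bigcap_rG_r$, where the $G_r$ are open in $L^I$. Fix a metric on $C$.
Starting with $V_\varnothing=L^I$, we choose clopen subsets $V_\sigma\subset V_{\sigma|r}\cap G_r$ of $L^I$ for
$\sigma\in\{0,1\}^{r+1}$, by recursion on $r$, so that the sets $F_\sigma=V_\sigma\cap F$ are nonempty and
\begin{enumerate}
\item[(i)]
on each $F_\sigma$, $\sigma\in\{0,1\}^{r+1}$, the coordinate $i_r$ is either constant or free;
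\item[(ii)]
for each $i\in\{i_0,\dots,i_r\}$, the sets $\{\pi(p_i):p\in F_\sigma\}$, where $\sigma\in\{0,1\}^{r+1}$ and $i$
is free on $F_\sigma$, are pairwise disjoint and have diameter at most $2^{-r}$.
\end{enumerate}
At each step this amounts to finitely many requirements, each of which can be met by shrinking one or two of the
sets and is preserved by further shrinking. For disjointness, we use the fact that $\pi(p_i)$ is nowhere locally
constant on the two sets in question.

For $d\in C$, the set $\bigcap_rV_{d|r}$ is contained in $Q$ and, by compactness, meets the closure of $F$ in
$L^I$. As $F$ is closed in $Q$, this set contains a point $p(d)\in F$. For $i=i_r=(\e,n,k)$, let $D_i$ be the
clopen set of all $d\in C$ such that $i$ is free on $F_{d|(r+1)}$, and put $k_i=k$ and $\e_i=\e$. For
$d\in D_i$, we have $p(d)_i=h_i(d)^*$ for some $h_i(d)\in C$. By (ii), the map $h_i\colon D_i\to C$ is continuous
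and injective. If $\e_i=1$, $\e_j=2$, $k_i=k_j$, and $d\in D_i\cap D_j$, then $(h_i(d)^*,h_j(d)^*)\in E$ by the
definition of $Q$, and therefore $h_i(d)\ne h_j(d)$. Thus, we have defined a task.

Let $d$ be given by Lemma~\ref{l1}(c), and let $p=p(d)$. For each $i=(\e,n,k)$, either $p_i\in(B_k^\e)^*$ or the
$i$th coordinate is constant on a neighborhood of $p$ in $F$. If $p$ belonged to a forbidden set, then all
coordinates occurring in the equalities that define this set would be of the second type. Since the condition
$p_{(\e,n,k+1)}\ne m(g)$ is open, the forbidden set would contain a neighborhood of $p$ in $F$, which is
impossible. Hence $p\in F\cap\Pi$, as required.
\end{proof}

\begin{lemma}
\label{l5}
The disjoint closed subsets $Z_0=\{z\in Z:z_0\in\Gamma\}$ and $Z_1=\{z\in Z:z_1\in\Gamma\}$ of $Z$ cannot be
separated by a clopen subset of $Z$.
\end{lemma}

\begin{proof}
Let $\varphi\colon Z\to\{0,1\}$ be continuous. We shall show that $\varphi(Z_0)\cap\varphi(Z_1)\ne\varnothing$.
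Note that $S^\omega\subset Z$. We denote concatenation of sequences by juxtaposition.

A \emph{box} is a sequence $O=(O_k)_{k\in\omega}$ of nonempty clopen subsets of $C$ all but finitely many of
which equal $C$. There are countably many boxes. We write $O'\le O$ if $O'_k\subset O_k$ for all $k$, and $(V,O)$
denotes the box $(V,O_0,O_1,\dots)$. An \emph{$O$-tree} is a nonempty set $T\subset S^{<\omega}$ which is closed
under taking initial segments and is such that, for each $v\in T$ of length $k$, the set
$\{s\in S\cap O_k:vs\notin T\}$ is meager. A countable intersection of $O$-trees is an $O$-tree, and an $O$-tree
is an $O'$-tree for every $O'\le O$. If $v\in T$ has length $k$, then every nonempty open subset of $O_k$
contains a Cantor set $D$ such that $vs\in T$ for all $s\in S\cap D$. By Lemma~\ref{l1}(b), the set
$\{s:vs\in T\}$ is therefore dense in $O_k$. In particular, $v$ extends to a \emph{branch} of $T$, that is, to a
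$t\in S^\omega$ all of whose finite initial segments lie in $T$.

We say that $u\in S^{<\omega}$ \emph{has value $\lambda$ on $O$} if there is an $O$-tree $T$ such that
$\varphi(ut)=\lambda$ for every branch $t$ of $T$. In this case, $u$ has value $\lambda$ on every $O'\le O$. We
need two observations.
\begin{enumerate}
\item[(A)]
If $us$ has value $\lambda$ on $O$ for all $s\in S\cap V$ outside a meager set, then $u$ has value $\lambda$ on
$(V,O)$.
\item[(B)]
Let $u$ have length $k$, and let $S_0,S_1\subset S$ be dense in the same nonempty open set. If $us$ has value
$\lambda_i$ on $O$ for all $s\in S_i$, $i=0,1$, then $\lambda_0=\lambda_1=\varphi(z)$ for some $z\in Z$ with
$z_k\in\Gamma$.
\end{enumerate}
To obtain (A), join the given trees at a new root. In (B) we may assume that $S_0$ and $S_1$ are countable, and
then a single $O$-tree $T$ serves for all $s\in S_0\cup S_1$. Take a Cantor set $D$ such that all one-term
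sequences $(s)$ with $s\in S\cap D$ belong to $T$. Let $g$ be given by Lemma~\ref{l2} for $S_0$, $S_1$, and $D$,
and let $t$ be a branch of $T$ beginning with $m(g)$. Then $z=ugt$ belongs to $Z$ and is the limit of the points
$us_j(g)t$. At these points $\varphi$ takes the values $\lambda_0$ and $\lambda_1$ alternately, which proves~(B).

Call $u$ \emph{tame} if, for every box $O$ and every $\lambda\in\{0,1\}$, either $u$ has value $\lambda$ on $O$
or $u$ has value $1-\lambda$ on some $O'\le O$. We claim that if $us$ is tame for all $s\in S$, then so is $u$.

Suppose that $u$ does not have value $\lambda$ on a box $(V,O)$. By (A), the set of those $s\in S\cap V$ for
which $us$ does not have value $\lambda$ on $O$ is nonmeager. For each such $s$, the sequence $us$ has value
$1-\lambda$ on some smaller box. Since there are countably many boxes, there exist a box $O'\le O$ and a nonempty
clopen set $V'\subset V$ such that
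$$
S_0=\{s\in S:us\text{ has value }1-\lambda\text{ on }O'\}
$$
is dense in $V'$. Then $u$ has value $1-\lambda$ on $(V',O')$. Indeed, otherwise the same argument would give
$O''\le O'$ and a nonempty clopen set $V''\subset V'$ such that
$$
S_1=\{s\in S:us\text{ has value }\lambda\text{ on }O''\}
$$
is dense in $V''$, contrary to (B) for the box $O''$. This proves the claim.

If the empty sequence were not tame, then the claim would yield a $z\in S^\omega$ with no tame initial segment.
But by continuity $\varphi$ is constant on $\{ut:t\in S^\omega\}$ for some initial segment $u$ of $z$, and such
a $u$ is tame. Thus, the empty sequence is tame. In particular, it has a value $\lambda$ on some box $O$; let $T$
be the corresponding tree. Take $k\in\{0,1\}$ and $v\in T$ of length $k$. The set $\{s:vs\in T\}$ is dense in
$O_k$, and for each of its elements $s$, the sequence $vs$ has value $\lambda$ on $(O_{k+1},O_{k+2},\dots)$.
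Applying (B) with this set as both $S_0$ and $S_1$, we see that $\lambda\in\varphi(Z_k)$.
\end{proof}

\begin{theorem}
\label{th1}
The first-countable spaces $X_1$ and $X_2$ have the following properties:
\begin{enumerate}
\item[(i)]
all finite and countable powers of $X_1$ and of $X_2$ are Lindel\"of, and $\dim X_1=\dim X_2=0$;
\item[(ii)]
$X_1^{n_1}\times X_2^{n_2}$ is paracompact for all $n_1,n_2\le\omega$; in particular, $X_1\times X_2$ is
paracompact;
\item[(iii)]
$\dim(X_1\times X_2)=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Any open cover $\cU$ of $\Pi=X_1^{n_1}\times X_2^{n_2}$ is the trace of a family of open subsets of $Q$. By
Lemma~\ref{l4}, this family covers an $F_\sigma$-subset $H\supset\Pi$ of $Q$. An $F_\sigma$-subset of a
paracompact space is paracompact, so that $\cU$ has a locally finite open refinement. This proves (ii). If
$n_1=0$ or $n_2=0$, then $H$ is $\sigma$-compact, and $\cU$ has a countable subcover. Together with property
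(1), this proves~(i).

If $n_1=n_2=1$, then $Q=P$, and $\dim H\le1$ by Lemma~\ref{l3} and the countable sum theorem. Applying this to
finite covers $\cU$, we obtain $\dim(X_1\times X_2)\le1$. On the other hand, the intersection of $X_1\times X_2$
with the diagonal of $L^\omega\times L^\omega$ is a closed copy of $Z$ in $X_1\times X_2$. By Lemma~\ref{l5}, the
product contains two disjoint closed sets which cannot be separated by a clopen set. Hence
$\dim(X_1\times X_2)>0$.
\end{proof}

We turn to groups. As usual, $F(X)$ and $A(X)$ stand for the free and the free Abelian topological group of $X$.
The maps $r_I$ in the next proof are an integer-valued version of the retraction of Gartside, Reznichenko, and
Sipacheva \cite{GRS}, and the maps $\partial_q$ come from Fox's free differential calculus~\cite{Fox}.

\begin{lemma}
\label{l6}
Suppose that a space $X$ admits a continuous injection into $C$ and has a base consisting of preimages of closed
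sets under this injection. Let $G$ be $A(X)$ or $F(X)$. Then $G$ is a countable union of subspaces each of which
is a retract of a clopen subset of $G$ and is homeomorphic to a clopen subset of a finite power of $X$. If all
finite powers of $X$ are paracompact, then so is~$G$.
\end{lemma}

\begin{proof}
We regard $X$ as a subset of $C$ with a finer topology. A \emph{cylinder of rank $n$} is a subset of $C$ obtained
by fixing the first $n$ coordinates; it is the union of two cylinders of rank $n+1$, its first and second halves.
For $a\in A(X)$ and $M\subset C$, let $a(M)$ be the sum of the coefficients of those letters of $a$ which lie in
$M$. If $\cP$ is a partition of $X$ into open sets, then $a\mapsto(a(M))_{M\in\cP}$ is the continuous
homomorphism of $A(X)$ to the discrete free Abelian group on $\cP$ extending the natural map $X\to\cP$.
Therefore, it is locally constant.

For a cylinder $I$, consider the clopen set $\Omega_I=\{a\in A(X):a(I)\ne0\}$. Given $a\in\Omega_I$, we put
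$J_0=I$ and let $J_{n+1}$ be the first half $J$ of $J_n$ if $a(J)\ne0$ and the second half otherwise. Then
$a(J_n)\ne0$ for all $n$, so that the only point of $\bigcap_nJ_n$ is a letter of $a$. We denote it by $r_I(a)$.

Let us show that $r_I\colon\Omega_I\to I\cap X$ is continuous. Let $x=r_I(a)$, and choose $n$ so that $J_n$
contains no other letter of $a$. The point $x$ has a base of open neighborhoods of the form $\Phi\cap X$, where
$\Phi\subset J_n$ is closed in $C$. Given such a $\Phi$, consider the open partition of $X$ formed by the traces
of $\Phi$, of the maximal cylinders contained in $J_n\setminus\Phi$, and of the cylinders other than $J_n$ which
have the same rank as $J_n$. The elements $b$ such that $b(M)=a(M)$ for all members $M$ of this partition form a
neighborhood of $a$ in $\Omega_I$. For each such $b$, the sequence of cylinders defining $r_I(b)$ begins with
$J_0,\dots,J_n$. It contains none of the maximal cylinders $J\subset J_n\setminus\Phi$, because $b(J)=a(J)=0$.
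Hence $r_I(b)\in\Phi\cap X$.

Now take pairwise disjoint cylinders $I_1,\dots,I_n$ and nonzero integers $k_1,\dots,k_n$, where $n\ge0$, and let
$Y=\prod_i(I_i\cap X)$. The continuous map $Y\to A(X)$, $(x_i)\mapsto\sum_ik_ix_i$, has the continuous left
inverse $a\mapsto(r_{I_i}(a))_i$, defined on the clopen set $\bigcap_i\Omega_{I_i}$. So its image is homeomorphic
to $Y$ and is a retract of this clopen set. There are countably many such images, and they cover $A(X)$.

To handle $F(X)$, let $\cC$ be the set of all cylinders of some fixed rank, and let $\Theta$ be the discrete free
group on $\cC$. It acts on $\Theta\times X$ by left translations of the first factor and hence on
$A(\Theta\times X)$ by topological automorphisms. The map $x\mapsto((1,x),I(x))$, where $x\in I(x)\in\cC$,
extends to a continuous homomorphism of $F(X)$ to the topological group $A(\Theta\times X)\rtimes\Theta$; let
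$\partial$ be its first component. For $q\in\Theta$, let $\partial_q\colon F(X)\to A(X)$ be the composition of
$\partial$ and the continuous homomorphism taking $(q,x)$ to $x$ and $(q',x)$ to $0$ for $q'\ne q$.

Fix a reduced word $I_1^{\delta_1}\cdots I_n^{\delta_n}$ in $\Theta$, where $I_i\in\cC$ and $\delta_i=\pm1$, and
again let $Y=\prod_i(I_i\cap X)$. For $(x_i)\in Y$ and $w=x_1^{\delta_1}\cdots x_n^{\delta_n}$, we have
$$
\partial w=\sum_{i=1}^n\delta_i(q_i,x_i),\quad\text{where}\quad
q_i=\begin{cases}
I_1^{\delta_1}\cdots I_{i-1}^{\delta_{i-1}}&\text{if }\delta_i=1,\\
I_1^{\delta_1}\cdots I_i^{\delta_i}&\text{if }\delta_i=-1.
\end{cases}
$$
The pairs $(q_i,I_i)$ are distinct, because $\{q_i,q_iI_i\}$ are the successive edges of a reduced path in the
Cayley tree of $\Theta$. Hence $x_i$ is the only letter of $\partial_{q_i}w$ in $I_i$. Thus, the map
$(x_i)\mapsto w$ has the continuous left inverse $w\mapsto(r_{I_i}(\partial_{q_i}w))_i$, defined on the clopen
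set $\bigcap_i\partial_{q_i}^{-1}(\Omega_{I_i})$. The countably many images obtained in this way cover $F(X)$,
since the distinct letters of any word are separated by cylinders of sufficiently large rank. This proves the
first assertion.

Suppose that the finite powers of $X$ are paracompact, and let $\cU$ be an open cover of $G$. Let $M$ be one of
the subspaces just constructed, and let $r\colon\Omega\to M$ be a retraction of a clopen set $\Omega\subset G$.
Take a locally finite open cover $\{V_\alpha\}$ of $M$ with $V_\alpha\subset U_\alpha\in\cU$. The open sets
$r^{-1}(V_\alpha)\cap U_\alpha$ cover $M$ and form a locally finite family in $G$. Therefore, $\cU$ has a
$\sigma$-locally finite open refinement.
\end{proof}

Both $C^\omega$ and $C^\omega\oplus C^\omega$ are homeomorphic to $C$. Hence, by property (2), Lemma~\ref{l6}
applies to $X_1$, $X_2$, and $X_1\oplus X_2$.

\begin{theorem}
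\label{th2}
The groups $G=A(X_1)$ and $H=A(X_2)$ are Lindel\"of, and $\dim G=\dim H=0$. The group $G\times H$ is paracompact,
and $\dim(G\times H)>0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l6} and Theorem~\ref{th1}(i), each of the groups $G$ and $H$ is a countable union of closed
zero-dimensional Lindel\"of subspaces. Hence it is Lindel\"of and, by the countable sum theorem, has covering
dimension $0$. Every finite power of $X_1\oplus X_2$ is a finite sum of spaces $X_1^{n_1}\times X_2^{n_2}$ and is
therefore paracompact. So $A(X_1\oplus X_2)$ is paracompact by Lemma~\ref{l6}. This group is topologically
isomorphic to $G\times H$, as both have the same universal property. Finally, $X_\e$ is closed in $A(X_\e)$,
whence $\dim(G\times H)\ge\dim(X_1\times X_2)=1$.
\end{proof}

\begin{theorem}
\label{th3}
The space $X=X_1\oplus X_2$ is first-countable and Lindel\"of, and $\dim X=0$. Each of the spaces $X^2$, $A(X)$,
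and $F(X)$ is paracompact and has positive covering dimension.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem~\ref{th1}(i). We have seen that all finite powers of $X$ are
paracompact, and by Lemma~\ref{l6} so are $A(X)$ and $F(X)$. Each of the three spaces contains a closed copy of
$X_1\times X_2$; in the case of $F(X)$, this is because $X^2$ embeds in $F(X)$ as a closed subspace
\cite[Theorem~7.1.13]{AT}.
\end{proof}

Our last theorem shows that the value $1$ in Theorem~\ref{th1} is the best one available in ZFC. The recursion in
its proof imitates that in Goblot's vanishing theorem for derived limits~\cite{Goblot}.

\begin{theorem}
\label{th4}
If $Y$ is a zero-dimensional paracompact space and $|Y|\le\omega_1$, then $\dim Y\le1$. In particular, under CH,
every paracompact product of two zero-dimensional first-countable Lindel\"of spaces has covering dimension at
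most $1$, and $\dim(G\times H)=1$ for the groups in Theorem~\ref{th2}.
\end{theorem}

\begin{proof}
It suffices to show that any cover $\{U_\alpha:\alpha<\omega_1\}$ of $Y$ by clopen sets has an open refinement in
which no three members have a common point. Let $K$ be the complete graph with vertex set $\omega_1$, metrized so
that each edge has length $1$. For $y\in Y$, let $K(y)$ be its subgraph spanned by $\{\alpha:y\in U_\alpha\}$.
Put $V_\gamma=\bigcup_{\alpha<\gamma}U_\alpha$ for $\gamma<\omega_1$.

By recursion we define vertices $c_\gamma(y)$ of $K(y)$ for $y\in V_\gamma$ and reduced edge paths
$p_{\beta\gamma}(y)$ in $K(y)$ from $c_\beta(y)$ to $c_\gamma(y)$ for $y\in V_\beta\cap V_\gamma$. They will be
locally constant in $y$ and satisfy $p_{\alpha\beta}p_{\beta\gamma}=p_{\alpha\gamma}$ (after reduction) wherever
defined. At a successor step, let $c_{\gamma+1}=\gamma$ on $U_\gamma$ and $c_{\gamma+1}=c_\gamma$ on
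$V_\gamma\setminus U_\gamma$. Let $p_{\gamma,\gamma+1}(y)$ be the edge from $c_\gamma(y)$ to $c_{\gamma+1}(y)$,
or the trivial path if these vertices coincide, and put $p_{\beta,\gamma+1}=p_{\beta\gamma}p_{\gamma,\gamma+1}$
for $\beta<\gamma$. For a limit $\gamma$, use the countability of $\gamma$ to partition $V_\gamma$ into clopen
sets $H_\alpha\subset U_\alpha$, $\alpha<\gamma$. On $H_\alpha$, put $c_\gamma=c_{\alpha+1}$ and
$p_{\beta\gamma}=p_{\beta,\alpha+1}$ for $\beta<\gamma$. In all cases, $p_{\gamma\gamma}$ is trivial and
$p_{\gamma\beta}=p_{\beta\gamma}^{-1}$.

Take a partition of unity $(f_\gamma)$ on $Y$ whose closed supports form a locally finite family and satisfy
$\operatorname{supp}f_\gamma\subset V_\gamma$. Given $y$, we can lift the vertices $c_\gamma(y)$ to vertices
$\tilde c_\gamma$ of the universal covering tree of $K$ so that the geodesic from $\tilde c_\beta$ to
$\tilde c_\gamma$ projects onto $p_{\beta\gamma}(y)$. The family of lifts is unique up to a covering
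transformation. The strictly convex function $\sum_\gamma f_\gamma(y)\operatorname{dist}(\,\cdot\,,\tilde
c_\gamma)^2$ on the tree has a unique point of minimum, which lies in the finite subtree spanned by the
$\tilde c_\gamma$ with $f_\gamma(y)>0$. Its projection $\psi(y)$ is therefore a well-defined point of $K(y)$. Near
any given point of $Y$, only finitely many $\gamma$ are involved, their lifts can be taken constant, and the
point of minimum depends continuously on the weights. Hence $\psi\colon Y\to K$ is continuous. The preimage of
the open star of a vertex $\alpha$ is contained in $U_\alpha$, and no three of these stars have a common point.
This gives the required refinement.

The remaining assertions follow because $|G\times H|=2^\omega$ and, by Arhangel'skii's theorem, first-countable
Lindel\"of spaces have cardinality at most $2^\omega$.
\end{proof}

\begin{remark}
By Pasynkov's theorem \cite{Pasynkov}, $X_1\times X_2$ and $G\times H$ are paracompact products which are not
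rectangular. They also violate the analogue of $(*)$ for the large inductive dimension, since
$\operatorname{Ind}=0$ is equivalent to $\dim=0$ for normal spaces.
\end{remark}

\begin{remark}
Multiplication by $[0,1]$ raises the dimension of a paracompact space by exactly one \cite{Morita}. Hence, for
any $n,l\in\omega$, the Lindel\"of spaces $X_1\times[0,1]^n$ and $X_2\times[0,1]^l$ have dimensions $n$ and $l$,
and their product is paracompact and has dimension $n+l+1$. We do not know whether the two sides of $(*)$ can
differ in this direction by more than one for a paracompact product.
\end{remark}

\end{document}
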